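\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\jj}{{\mathbb{J}}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Regular power series and the singularities of orthogonal complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study orthogonal complex structures $J$ defined off a closed subset $\Lambda$ of a domain in $\rr^4=\hh$. We assume that $\Lambda$ is polar, which allows countable unions of smooth curves and surfaces. More generally, we allow any $\Lambda$ of zero three-dimensional measure if $J$ has locally finite energy. We prove that the non-removable singularities of $J$, if any, consist of a single point or form a real analytic curve. Near such a curve, $J$ can be read off from a parametrization $\sum_{n\in\nn}t^na_n$: it is the structure induced by the \emph{regular power series} $\sum_{n\in\nn}q^na_n$ in a quaternionic variable.

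We then classify the structures defined on the whole of $\hh\setminus\Lambda$. Up to a conformal transformation, each of them is constant or is the standard structure of $\hh\setminus\rr$. Salamon and Viaclovsky had proven this when $\Lambda$ has zero length, or is a line or a circle. The statement fails for a set $\Lambda$ of finite three-dimensional measure.
\end{abstract}

\section{Introduction}\label{secintro}

Let $\hh$ be the algebra of quaternions, identified with $\rr^4$ by the basis $1,i,j,k$ and endowed with the scalar product $\langle v,w\rangle=Re(v\bar w)$. Let $\s=\{I\in\hh: I^2=-1\}$ and, for $I\in\s$, let $L_I=\rr+I\rr$. Left multiplication by an element of $\s$ is an orthogonal complex structure on the vector space $\hh$, and all those that induce the standard orientation are of this form. We write $\partial_X$ for the derivative in the direction $X\in\hh$.

\begin{definition}
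An \emph{orthogonal complex structure} (OCS) on an open set $U\subseteq\hh$ is a $C^1$ function $J:U\to\s$ such that, at each point,
\begin{equation}\label{integrable}
\partial_{JX}J=J\,\partial_XJ\qquad\text{for all }X\in\hh .
\end{equation}
\end{definition}

Equation (\ref{integrable}) is the classical form taken by the vanishing of the Nijenhuis tensor (see \cite{gray}). Hence OCSs can be pulled back by the orientation preserving conformal transformations of $\hh\cup\{\infty\}$. The pull-back of $J$ by $q\mapsto qb+c$ is $J(qb+c)$, and its pull-back by $q\mapsto q^{-1}$ is $qJ(q^{-1})q^{-1}$.

\begin{example}\label{models}
Every constant $I\in\s$ is an OCS on $\hh$. Inverting and translating, we obtain the OCS $(q-p)I(q-p)^{-1}$ on $\hh\setminus\{p\}$. A third example is the \emph{standard structure} of $\hh\setminus\rr$,
$$\jj(x+Iy)=I\qquad(x\in\rr,\ y>0,\ I\in\s).$$
Its conformal images are defined off a straight line or a round circle.
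\end{example}

The problem we address is to find all OCSs on the complement of a given closed set $\Lambda$, and to decide which sets can occur as their singularities. Wood \cite{wood} proved that an OCS on $\hh$ is constant. Salamon and Viaclovsky \cite{sv} proved that an OCS on $\hh\setminus\Lambda$ is conformally constant if $\haus^1(\Lambda)=0$, where $\haus^s$ denotes Hausdorff measure. They also showed that the complement of a line or of a circle carries only one further OCS, up to sign. In order to reach other curves, Gentili, Salamon and Stoppato \cite{gss} pushed $\jj$ forward by regular quaternionic functions, and they analyzed in detail the case of a parabola (see also \cite{altavilla}). Beyond these particular curves, we know of no classification for sets of positive length, and of no description of the singularities that can arise.

Our description rests on the \emph{regular power series} $f(q)=\sum_{n\in\nn}q^na_n$ of \cite{advances}, which Gentili and Stoppato also study in \cite{gs}. Those authors work on one complex line $L_I$ at a time, where $f$ is holomorphic. They pass from one line to another by the formula
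\begin{equation}\label{affine}
f(x+Iy)=b(x,y)+I\,c(x,y),
\end{equation}
in which $b$ and $c$ do not depend on $I$. They find that the expansion of $f$ at a non-real point may be confined to a single line, whereas near the real axis, which all the lines share, it holds on Euclidean neighborhoods. In our setting, a singular curve of an OCS plays a role similar to that of the real axis. A parametrization of the curve continues to all the lines $L_I$ at once, and the unknown structure can then be identified on each line separately.

We need the following notion of smallness. A closed subset of an open set in $\hh$ is \emph{polar} if its compact subsets have zero Newtonian capacity. Closed sets of $\sigma$-finite $\haus^2$ measure are polar, and polar sets have Hausdorff dimension at most $2$ (see \cite[section 4.7]{eg}).

\begin{definition}\label{thin}
Let $\Lambda$ be a relatively closed subset of an open set $U$ and let $J$ be an OCS on $U\setminus\Lambda$. We call $\Lambda$ \emph{negligible for $J$} if one of these conditions holds:
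\begin{enumerate}
\item[(a)] $\Lambda$ is polar;
\item[(b)] $\haus^3(\Lambda)=0$ and $\int_{K\setminus\Lambda}|dJ|^2<\infty$ for all compact $K\subset U$.
\end{enumerate}
\end{definition}

Notice that (a) asks nothing of $J$. In section \ref{secriccati} we derive a differential equation for the first derivatives of $J$, and in section \ref{secenergy} we use it to show that (a) implies (b). In section \ref{secanalytic} we prove that $J$ is locally the direction of a real analytic vector valued function, even across $\Lambda$. This leads, in section \ref{secseries}, to our first main result.

\begin{theorem}\label{local}
Let $U\subseteq\hh$ be a domain, let $J$ be an OCS on $U\setminus\Lambda$ and let $\Lambda$ be negligible for $J$. There is a relatively closed set $Z\subseteq\Lambda$ such that $J$ extends to a real analytic OCS on $U\setminus Z$ and has no limit at any point of $Z$. Moreover, one of the following holds.
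\begin{enumerate}
\item[(i)] $Z=\{p\}$ and $J(q)=(q-p)I(q-p)^{-1}$ for some $I\in\s$.
\item[(ii)] $Z$ is empty or it is a one-dimensional real analytic submanifold of $U$, without boundary. For each $p\in Z$ there is a regular power series $f$, with $f(0)=p$, that maps a ball $B(0,r)$ diffeomorphically onto a neighborhood $V$ of $p$, in such a way that $Z\cap V=f((-r,r))$ and
$$J(f(q))=\jj(q)\qquad\text{for all }q\in B(0,r)\setminus\rr .$$
\end{enumerate}
\end{theorem}

Thus the construction of \cite{gss} accounts for every non-isolated singularity in a negligible set. Locally, every real analytic curve does occur. Globally almost none does, as we prove in section \ref{secglobal}.

\begin{theorem}\label{global}
Let $J$ be an OCS on $\hh\setminus\Lambda$ and let $\Lambda$ be negligible for $J$. Then $J$ is the restriction of a constant, of a structure $(q-p)I(q-p)^{-1}$, or of a conformal image of $\jj$.
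\end{theorem}

No condition is imposed at infinity. The theorem solves the classification problem whenever $\Lambda$ is contained in a countable union of rectifiable curves and $C^1$ surfaces. If such a set contains no line and no round circle, then its complement carries only conformally constant OCSs. We also deduce a uniformization theorem for complete conformally flat Hermitian surfaces of non-negative scalar curvature.

The dimension $3$ cannot be reached: example \ref{sharp} exhibits a further OCS, of locally finite energy, with $\haus^3(\Lambda)<\infty$. One case lies in between and we do not settle it, namely that of a non-polar set with $\haus^3(\Lambda)=0$ near which $J$ has infinite energy.

Besides \cite{gss} and the facts recalled from \cite{gs}, we borrow two ideas from the theory of compact anti-self-dual Hermitian surfaces. One is Boyer's use of the anti-self-duality of the differential of the Lee form \cite{boyer}. The other is Pontecorvo's use of the twistor equation for a multiple of the fundamental form \cite{pontecorvo1}. We prove the versions we need, since they must hold across the singular set.

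\section{The Lee form solves a Riccati equation}\label{secriccati}

We write $e_0,e_1,e_2,e_3$ for $1,i,j,k$, and we set $\partial_\mu=\partial_{e_\mu}$, $w_\mu=\langle w,e_\mu\rangle$ and $[v,w]=vw-wv$. We shall often use the identity
\begin{equation}\label{sum}
\sum_\mu e_\mu we_\mu=\sum_\mu\bar e_\mu w\bar e_\mu=-2\bar w .
\end{equation}
For $I\in\s$, the orthogonal projection of $\hh$ onto $L_I^\perp$ is $\pi_I(w)=\frac12(w+IwI)$. It commutes with left multiplication by $I$, and
\begin{equation}\label{bracket}
\tfrac12[I,w]=I\pi_I(w)=Re(w)I-Im(wI).
\end{equation}

It is convenient to enlarge the class of structures under study.

\begin{definition}
A \emph{weak OCS} on an open set $U$ is a function $J\in W^{1,2}_\loc(U,\hh)$ that takes values in $\s$ and satisfies (\ref{integrable}) at almost every point.
\end{definition}

\begin{lemma}\label{lee}
For each weak OCS there is a unique $\theta\in L^2_\loc(U,\hh)$ such that, almost everywhere,
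\begin{equation}\label{leeform}
\partial_XJ=\tfrac12[J,X\bar\theta]=\langle X,\theta\rangle J-Im(X\bar\theta J)\qquad\text{for all }X\in\hh .
\end{equation}
Moreover, $|dJ|^2=\sum_\mu|\partial_\mu J|^2=2|\theta|^2$.
\end{lemma}

\begin{proof}
Fix $I\in\s$. The real linear maps $A:\hh\to L_I^\perp$ with $A(IX)=IA(X)$ form a real vector space of dimension $4$. At almost every point, $dJ$ is such a map, with $I$ the value of $J$. For $v\in\hh$, the map $A_v(X)=I\pi_I(X\bar v)$ belongs to this space and $\sum_\mu|A_v(e_\mu)|^2=2|v|^2$. Hence $v\mapsto A_v$ is an isomorphism, which depends continuously on $I$. We conclude by (\ref{bracket}).
\end{proof}

We identify $\theta$ with the real $1$-form $\sum_\mu\theta_\mu dx_\mu$, which is a constant multiple of the Lee form of $J$. The aim of this section is the following result.

\begin{theorem}\label{riccati}
For each weak OCS we have, in the sense of distributions,
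\begin{equation}\label{eqriccati}
\sum_\mu e_\mu\partial_\mu\bar\theta=-|\theta|^2 .
\end{equation}
\end{theorem}

In the proof we multiply $J$ by derivatives of $\theta$, so we first give a meaning to these products. Let $\mathcal A$ be the algebra of real functions in $W^{1,2}_\loc(U)\cap L^\infty_\loc(U)$. Let $\mathcal M$ be the space of distributions $T=h+\sum_\mu\partial_\mu h_\mu$ with real $h\in L^1_\loc(U)$ and $h_\mu\in L^2_\loc(U)$.

\begin{lemma}\label{module}
The space $\mathcal M$ is an $\mathcal A$-module, under a product which is the usual one on $L^1_\loc$ and satisfies $\partial_\mu(gh)=(\partial_\mu g)h+g\,\partial_\mu h$ for $g\in\mathcal A$ and $h\in L^2_\loc$.
\end{lemma}

\begin{proof}
For $\psi\in\mathcal A$ with compact support, set $T(\psi)=\int h\psi-\sum_\mu\int h_\mu\partial_\mu\psi$. The mollifications of $\psi$ converge to $\psi$ in $W^{1,2}$, and boundedly almost everywhere. Hence $T(\psi)$ depends only on the distribution $T$. Define $(gT)(\psi)=T(g\psi)$. By the product rule,
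$$gT=gh-\sum_\mu h_\mu\partial_\mu g+\sum_\mu\partial_\mu(gh_\mu)$$
as functionals on all such $\psi$. Thus $gT\in\mathcal M$, and the assertions follow.
\end{proof}

\begin{proof}[Proof of theorem \ref{riccati}]
We apply lemma \ref{module} to the real components of all the functions involved. Differentiating $2\partial_YJ=[J,Y\bar\theta]$ in a constant direction $X$, we get
$$2\partial_X\partial_YJ=\tfrac12\big[[J,X\bar\theta],Y\bar\theta\big]+[J,Y\partial_X\bar\theta].$$
The left hand side is symmetric in $X,Y$. By the Jacobi identity, $J$ therefore commutes with
$$R(X,Y)=Y\partial_X\bar\theta-X\partial_Y\bar\theta+\tfrac12[X\bar\theta,Y\bar\theta].$$
Let $G=\sum_\mu e_\mu\partial_\mu\bar\theta$ and $u\in\{i,j,k\}$. The sum defining $G$ does not depend on the orthonormal basis. Using the basis $\{ue_\mu\}$, we find $\sum_\mu e_\mu\partial_{ue_\mu}\bar\theta=-uG$. By (\ref{sum}),
$$\sum_\mu e_\mu\bar\theta ue_\mu\bar\theta=2u|\theta|^2,\qquad\sum_\mu ue_\mu\bar\theta e_\mu\bar\theta=-2u|\theta|^2 .$$
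Hence $\sum_\mu R(e_\mu,ue_\mu)=2uW$, where $W=G+|\theta|^2$.

It follows that $J$ commutes with $uW$, that is, $JuWJ=-uW$. We multiply this equality by $u$ on the left and sum over $u$. Since $iJi+jJj+kJk=J$ by (\ref{sum}), we obtain $JWJ=3W$. Then $W=J(JWJ)J=9W$, so that $W=0$.
\end{proof}

Let $F_{\mu\nu}=\partial_\mu\theta_\nu-\partial_\nu\theta_\mu$ be the components of $d\theta$.

\begin{corollary}\label{split}
For each weak OCS we have
\begin{equation}\label{eqsplit}
\dv\theta=-|\theta|^2,\qquad\sum_{\mu<\nu}e_\mu\bar e_\nu F_{\mu\nu}=0 ,
\end{equation}
and the $F_{\mu\nu}$ are harmonic functions.
\end{corollary}

\begin{proof}
Equations (\ref{eqsplit}) are the real and imaginary parts of (\ref{eqriccati}). The second one reads $F_{01}+F_{23}=F_{02}+F_{31}=F_{03}+F_{12}=0$, that is, $*d\theta=-d\theta$. Hence $d\theta$ is closed and coclosed, and Weyl's lemma applies to its components.
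\end{proof}

\section{Estimates of the energy}\label{secenergy}

The first equation in (\ref{eqsplit}) yields a bound that is the same for all structures. The argument is the one used for the logarithm of a positive harmonic function.

\begin{prop}\label{hardy}
If $J$ is a weak OCS on $U$ then, for all real $\chi\in C^\infty_c(U)$,
\begin{equation}\label{eqhardy}
\int\chi^2|\theta|^2\le4\int|\nabla\chi|^2 .
\end{equation}
\end{prop}

\begin{proof}
Testing $\dv\theta=-|\theta|^2$ on $\chi^2$ gives $\int\chi^2|\theta|^2=2\int\chi\langle\theta,\nabla\chi\rangle$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

We can now cross a negligible set.

\begin{theorem}\label{extension}
In definition \ref{thin}, condition (a) implies condition (b). If $\Lambda$ is negligible for $J$, then $J$ is a weak OCS on the whole of $U$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be polar, so that $\haus^3(\Lambda)=0$, and fix $\chi\in C_c^\infty(U)$. The compact set $\Lambda\cap\operatorname{supp}\chi$ has zero capacity. Hence there are $\psi_n\in C_c^\infty(\hh)$, equal to $1$ near this set, with $0\le\psi_n\le1$ and $\int|\nabla\psi_n|^2\to0$. By Sobolev's inequality we may assume that $\psi_n\to0$ almost everywhere. We apply proposition \ref{hardy} on $U\setminus\Lambda$ to $\chi(1-\psi_n)$ and let $n\to\infty$. By Fatou's lemma,
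$$\int_{U\setminus\Lambda}\chi^2|\theta|^2\le4\int|\nabla\chi|^2 .$$
This proves (b).

Now assume (b). The projections of $\Lambda$ onto the coordinate hyperplanes have measure zero, so almost every line parallel to a coordinate axis misses $\Lambda$. The bounded function $J$ is $C^1$ along these lines and its partial derivatives are in $L^2_\loc(U)$. Thus $J\in W^{1,2}_\loc(U,\hh)$, and (\ref{integrable}) holds almost everywhere.
\end{proof}

\section{Analyticity of weak structures}\label{secanalytic}

Each structure in example \ref{models} is the direction of a polynomial, namely of $I$, of $(q-p)I\overline{(q-p)}$, or of $Im(q)$. In general, a real analytic function takes the place of the polynomial.

\begin{theorem}\label{potential}
Let $B$ be an open ball or $\hh$, and let $J$ be a weak OCS on $B$. There exist real analytic functions $P:B\to Im(\hh)$ and $\xi,\eta:B\to\hh$ such that $P\not\equiv0$, $J=P/|P|$ almost everywhere, and
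\begin{equation}\label{twistor}
\partial_XP=\langle X,\eta\rangle P+Im(X\xi)\qquad\text{for all }X\in\hh .
\end{equation}
If $d\theta=0$, then we can take $\eta=0$.
\end{theorem}

\begin{proof}
By corollary \ref{split}, the closed form $d\theta$ is real analytic. The homotopy formula of Poincar\'e's lemma provides a real analytic $1$-form $\eta$ on $B$ with $d\eta=d\theta$, and $\eta=0$ if $d\theta=0$. Then $\theta-\eta=\nabla v$ for some real $v\in W^{1,2}_\loc(B)$. We have
$$\Delta v=-|\theta|^2-\dv\eta\le-\dv\eta .$$
Locally, $v$ is thus the sum of a superharmonic function and a smooth one, and it is essentially bounded below. Hence $e^{-v}\in\mathcal A$. Set
$$P=e^{-v}J,\qquad\xi=-\bar\theta P .$$
Then $P\ne0$ almost everywhere, $\xi\in L^2_\loc$, and (\ref{twistor}) follows from (\ref{leeform}).

We are left with proving analyticity. Let $D_\mu=\partial_\mu-\eta_\mu$ and $L=\sum_\mu D_\mu^2$, and notice that $D_\mu D_\nu-D_\nu D_\mu=-F_{\mu\nu}$. Equation (\ref{twistor}) reads $D_\mu P=\frac12(e_\mu\xi-\bar\xi\bar e_\mu)$. By (\ref{sum}),
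\begin{equation}\label{xi}
\sum_\mu\bar e_\mu D_\mu P=3\xi .
\end{equation}
Using (\ref{eqsplit}), we compute in the sense of distributions
$$3\sum_\nu e_\nu D_\nu\xi=\sum_{\nu,\mu}e_\nu\bar e_\mu D_\nu D_\mu P=LP-\sum_{\nu<\mu}e_\nu\bar e_\mu F_{\nu\mu}P=LP .$$
On the other hand,
$$LP=\sum_\mu D_\mu Im(e_\mu\xi)=Im\Big(\sum_\mu e_\mu D_\mu\xi\Big)=\tfrac13LP .$$
Hence $LP=0$. The scalar operator $L$ is elliptic and has real analytic coefficients, so its distributional solutions are real analytic (see \cite{hormander}). By (\ref{xi}), $\xi$ is real analytic as well.
\end{proof}

For $\eta=0$, equation (\ref{twistor}) is the flat twistor equation. Its solutions are well known, and we include their computation.

\begin{prop}\label{flat}
If $P:\hh\to Im(\hh)$ and $\xi:\hh\to\hh$ are smooth and $\partial_XP=Im(X\xi)$ for all $X$, then
$$P(q)=qa\bar q+Im(qb)+c$$
for some $a,c\in Im(\hh)$ and $b\in\hh$.
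\end{prop}

\begin{proof}
Fix a point, and let $m(X)=\partial_X\xi$ and $s=m(1)$. By the symmetry of second derivatives, $Im(Xm(Y))=Im(Ym(X))$. Choosing $Y=1$, we get $m(X)=Xs+\ell(X)$, where $\ell$ is real valued and linear, with $\ell(1)=0$. Choosing $X=i$ and $Y=j$, we get
$$2Im(ks)+\ell(j)i-\ell(i)j=0 .$$
Hence $s_0=0$, $\ell(i)=2s_1$ and $\ell(j)=2s_2$. Similarly $\ell(k)=2s_3$. Therefore $\ell(X)=2\langle X,s\rangle=s\bar X-Xs$, and $m(X)=s\bar X$.

We have shown that $\partial_X\xi=s\bar X$ for a smooth function $s:\hh\to Im(\hh)$. Differentiating again, $\partial_Xs=(\partial_0s)\bar X$. This is imaginary for every $X$ only if $\partial_0s=0$, so $s$ is constant. Thus $\xi=s\bar q+b$. Since $\partial_X(qa\bar q)=2Im(Xa\bar q)$ for imaginary $a$, the result follows with $a=s/2$.
\end{proof}

\begin{corollary}\label{order}
Let $P$ be as in theorem \ref{potential} and let $P(p)=0$. The first non-zero homogeneous term in the Taylor series of $P(p+q)$ is either $Im(qb)$ with $b\ne0$, or $qa\bar q$ with $a\in Im(\hh)\setminus\{0\}$.
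\end{corollary}

\begin{proof}
Let $n\ge1$ be the degree of this term. By (\ref{xi}), $\xi$ vanishes at $p$ to order at least $n-1$. Comparing the terms of degree $n-1$ in (\ref{twistor}), we see that the term in question solves the equation of proposition \ref{flat}.
\end{proof}

Accordingly, we call the zero $p$ \emph{simple} or \emph{double}.

\section{Regular power series and singular curves}\label{secseries}

Let us recall some facts from \cite{advances,gs}. If $\sum_{n\in\nn}t^na_n$ converges for all real $t$ with $|t|<r$, then $f(q)=\sum_{n\in\nn}q^na_n$ defines a $C^\infty$ function on the ball $B(0,r)$, which satisfies (\ref{affine}). Its restriction to each disc $B(0,r)\cap L_I$ is holomorphic: for $z=x+Iy$,
\begin{equation}\label{holomorphic}
\frac{\partial f}{\partial x}(z)=f'(z),\qquad\frac{\partial f}{\partial y}(z)=If'(z),
\end{equation}
where $f'(q)=\sum_{n\ge1}q^{n-1}na_n$. Formulas (\ref{affine}) and (\ref{holomorphic}) also hold, away from $0$, if finitely many negative powers of $q$ are allowed. The following construction is due to \cite{gss}.

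\begin{prop}\label{push}
If such a function $f$ maps an open set $V$ diffeomorphically onto its image, then $\jj\circ f^{-1}$ is an OCS on $f(V\setminus\rr)$.
\end{prop}

\begin{proof}
Let $q=x+Iy\in V$ with $y>0$. We have $\partial_X\jj=\pi_I(X)/y$, so $\jj$ satisfies (\ref{integrable}). For $X\in L_I$, we have $df_q(X)=Xf'(q)$ by (\ref{holomorphic}). For $X\in L_I^\perp$, we have $df_q(X)=Xc(x,y)/y$ by (\ref{affine}). Hence $df_q$ commutes with left multiplication by $I$, and (\ref{integrable}) passes from $\jj$ to $\jj\circ f^{-1}$.
\end{proof}

The next result provides the converse. We prove it on one complex line at a time.

\begin{theorem}\label{slices}
Let $P$ be as in theorem \ref{potential}. Let $f(q)=\sum_{n\in\nn}q^na_n$ converge in $B(0,r)$ and map this ball into $B$. If $P(f(t))=0$ for all $t\in(-r,r)$, then
$$P(f(x+Iy))\in\rr I$$
for all $I\in\s$ and all real $x,y$ with $x^2+y^2<r^2$.
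\end{theorem}

\begin{proof}
Fix $I$ and consider the real analytic function $g(z)=\pi_I(P(f(z)))$ on the disc $B(0,r)\cap L_I$. By (\ref{twistor}) and (\ref{holomorphic}),
$$\frac{\partial g}{\partial x}=\langle f',\eta\rangle g+\pi_I(f'\xi),\qquad
\frac{\partial g}{\partial y}=\langle If',\eta\rangle g+I\pi_I(f'\xi),$$
where $\xi$ and $\eta$ are evaluated at $f(z)$. Eliminating $\xi$, we get
$$\frac{\partial g}{\partial y}=I\frac{\partial g}{\partial x}+hg,\qquad h=\langle If',\eta\rangle-I\langle f',\eta\rangle .$$
By hypothesis, $g$ vanishes on the real diameter. By induction on $n$, the last equation shows that all the derivatives $\partial^ng/\partial y^n$ vanish there too. Hence $g\equiv0$. This means that the imaginary quaternion $P(f(z))$ lies in $L_I$, as desired.
\end{proof}

Double zeros turn out to be rigid.

\begin{prop}\label{pole}
If $p$ is a double zero of $P$, then there is an $I\in\s$ such that $P/|P|=(q-p)I(q-p)^{-1}$ in a punctured neighborhood of $p$.
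\end{prop}

\begin{proof}
We may assume that $p=0$, so that $P(q)=qa\bar q+O(|q|^3)$. Then $0$ is an isolated zero. The real analytic OCS $J=P/|P|$ satisfies $q^{-1}J(q)q\to I$ as $q\to0$, where $I=a/|a|$. Hence $K(w)=wJ(w^{-1})w^{-1}$ is an OCS on some set $\{|w|>R\}$, and it tends to $I$ at infinity. We must prove that $K$ is constant.

Suppose not. At a point where $dK\ne0$, the map $K$ is a submersion into $\s$, by (\ref{leeform}). By Sard's theorem, $K$ attains a regular value $I'\ne I$. By (\ref{integrable}), the tangent planes of the surface $C=K^{-1}(I')$ are invariant under left multiplication by $I'$. Thus $C$ is a smooth complex curve in $(\hh,I')\simeq\cc^2$. It is bounded, and it is closed in $\{|w|>R\}$, so $|w|^2$ attains a maximum on it. This is impossible, because $|w|^2$ is strictly subharmonic on a complex curve.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of theorem \ref{local}]
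By theorem \ref{extension}, $J$ is a weak OCS on $U$. Let $B\subseteq U$ be a ball and let $P$ be given by theorem \ref{potential}. Off the zeros of $P$, the function $P/|P|$ is real analytic and satisfies (\ref{integrable}). By continuity, it agrees with $J$ wherever both are defined. We examine a zero $p$ of $P$.

If $p$ is double, then proposition \ref{pole} describes $J$ near $p$.

If $p$ is simple, then $dP_p:\hh\to Im(\hh)$ is onto. By the implicit function theorem, the zeros of $P$ near $p$ form a real analytic arc. Choose any parametrization $\sum_{n\in\nn}t^na_n$ of this arc with $a_0=p$ and $a_1\ne0$, and let $f(q)=\sum_{n\in\nn}q^na_n$. Since $df_0(X)=Xa_1$, for small $r$ the function $f$ maps $B(0,r)$ diffeomorphically onto a neighborhood $V\subseteq B$ of $p$, in which the zeros of $P$ are exactly the points of $f((-r,r))$. By theorem \ref{slices},
\begin{equation}\label{sign}
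\frac{P(f(q))}{|P(f(q))|}=\pm\jj(q)\qquad\text{for all }q\in B(0,r)\setminus\rr .
\end{equation}
The sign is constant, because $B(0,r)\setminus\rr$ is connected. As $\jj(-q)=-\jj(q)$, we can make it positive by replacing $f(q)$ with $f(-q)$ if necessary.

In both cases, $P/|P|$ takes all values in $\s$ in every neighborhood of $p$. Hence $J$ has no limit at $p$, and $p\in\Lambda$. The zeros of $P$ are therefore exactly the points of $B$ where $J$ has no limit. Letting $B$ vary, these points form a relatively closed set $Z\subseteq\Lambda$, off which $J$ extends to a real analytic OCS.

Locally $Z$ is a point or an arc, so $U\setminus Z$ is connected. If a double zero $p$ occurs, then $J=(q-p)I(q-p)^{-1}$ on $U\setminus Z$ by analytic continuation, and (i) holds. Otherwise, (ii) holds.
\end{proof}

\begin{corollary}\label{germs}
Each germ of a one-dimensional real analytic submanifold of $\hh$ is the set of non-removable singularities of exactly two germs of OCSs, which are opposite to each other.
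\end{corollary}

\begin{proof}
Choose a parametrization with $a_1\neq0$ and let $f$ be the corresponding regular power series. Proposition \ref{push} provides the structures $\pm\jj\circ f^{-1}$. The curve is polar, and (\ref{sign}) holds for any choice of the parametrization, so there are no others.
\end{proof}

\section{Structures on the complement of a negligible set}\label{secglobal}

When $U=\hh$, the energy estimate removes the term $\eta$ from equation (\ref{twistor}).

\begin{prop}\label{closed}
For each weak OCS on $\hh$ we have $d\theta=0$.
\end{prop}

\begin{proof}
Fix $p\in\hh$. By proposition \ref{hardy}, $\int_{B(p,R)}|\theta|^2\le CR^2$ for all $R>0$, where $C$ is an absolute constant. Let $\rho\in C_c^\infty(B(0,1))$ be radial with integral $1$, and let $\rho_R(q)=R^{-4}\rho((q-p)/R)$. Then $\|\nabla\rho_R\|_{L^2}=C'R^{-3}$. By corollary \ref{split} and the mean value property,
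$$|F_{\mu\nu}(p)|=\Big|\int F_{\mu\nu}\,\rho_R\Big|=\Big|\int\theta_\mu\partial_\nu\rho_R-\theta_\nu\partial_\mu\rho_R\Big|\le C''R^{-2}.$$
Letting $R\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{global}]
By theorems \ref{extension} and \ref{potential} and propositions \ref{closed} and \ref{flat}, we have $J=P/|P|$ almost everywhere, with
$$P(q)=qa\bar q+Im(qb)+c\not\equiv0 .$$
If $a=b=0$, then $J$ is constant. If $a=0$ and $b\ne0$, then $J(q)=\jj(qb+c)$ is the pull-back of $\jj$ by a similarity.

Now let $a\ne0$. Choosing $p$ with $2a\bar p+b=0$, we get $P(q+p)=qa\bar q+P(p)$. The map $q\mapsto qa\bar q$ is onto $Im(\hh)$, so $P$ has a zero. After a translation, we may thus assume that $c=0$. The pull-back of $J$ by $w\mapsto w^{-1}$ is then the direction of
$$wP(w^{-1})\bar w=a-Im(w\bar b),$$
to which the previous cases apply. If $b=0$, we find $J(q)=qIq^{-1}$ with $I=a/|a|$. Otherwise, $J$ is a conformal image of $\jj$.
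\end{proof}

\begin{corollary}
Let $\Lambda\subset\hh$ be closed and polar. The OCSs on $\hh\setminus\Lambda$ are the constants, the structures $(q-p)I(q-p)^{-1}$ with $p\in\Lambda$ and $I\in\s$, and one pair $\pm J_C$ for each straight line or round circle $C\subseteq\Lambda$.
\end{corollary}

\begin{proof}
Each line or circle $C$ is the singular set of a conformal image $J_C$ of $\jj$. By corollary \ref{germs} and analytic continuation, $C$ determines $J_C$ up to sign. By theorem \ref{global}, the list is complete.
\end{proof}

In theorem \ref{global}, the condition $\haus^3(\Lambda)=0$ cannot be relaxed to $\haus^3(\Lambda)<\infty$, even for structures of locally finite energy.

\begin{example}\label{sharp}
Let $f(q)=q+q^{-1}i$, $V=\{|q|>1\}$ and $E=f(\partial V)$. On $\partial V$, the function $f$ agrees with the linear map $q\mapsto q+\bar qi$, which annihilates $1-i$. Hence $E$ is a compact subset of a hyperplane and $\hh\setminus E$ is connected.

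If $f(p)=f(q)$, then $p-q=q^{-1}(p-q)p^{-1}i$, so $p=q$ or $|p||q|=1$. Thus $f$ is injective on $V$ and $f(V)\cap E=\emptyset$. Moreover, $df_q(X)=X-q^{-1}Xq^{-1}i$ is invertible for $q\in V$, and $f$ is proper on $\overline V$. It follows that $f(V)$ is open and closed in $\hh\setminus E$, so $f:V\to\hh\setminus E$ is a diffeomorphism.

By proposition \ref{push}, $J=\jj\circ f^{-1}$ is an OCS on the complement of the closed set
$$\Lambda=E\cup\{t+t^{-1}i:\ t\in\rr,\ |t|\ge1\},$$
and $\haus^3(\Lambda)<\infty$. This structure has no limit at the points of two arcs of hyperbola, so it is none of those in theorem \ref{global}.

Finally, by (\ref{bracket}) and (\ref{leeform}), the two-dimensional Jacobian of $J$ is $|\theta|^2$. The set $J^{-1}(I)\cap B(0,R)$ is contained in the image under $f$ of $\{z\in L_I:1<|z|<R+1\}$, where $|f'|\le2$. The coarea formula gives
$$\int_{B(0,R)\setminus\Lambda}|\theta|^2=\int_\s\haus^2\big(J^{-1}(I)\cap B(0,R)\big)\,d\haus^2(I)\le16\pi^2(R+1)^2 .$$
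\end{example}

Our last result concerns conformally flat Hermitian surfaces, which Pontecorvo classified in the compact case \cite{pontecorvo2}. We use the following theorem of Schoen and Yau \cite{sy}, in the general form established in \cite{cl,luy}. Let $M$ be a connected, complete, locally conformally flat Riemannian $4$-manifold of non-negative scalar curvature, and let $\Phi:M\to S^4$ be a conformal immersion. Then $\Phi$ is injective and $\partial\Phi(M)$ has zero Newtonian capacity.

\begin{corollary}
Let $M$ be a connected, complete, locally conformally flat Hermitian surface of non-negative scalar curvature. Its universal cover is equivalent, by a conformal biholomorphism, to the complement of a closed polar set in $(\hh,i)$ or in $(\hh\setminus\rr,\jj)$. In particular, $M$ is locally conformally K\"ahler.
\end{corollary}

\begin{proof}
Let $\Phi:\widetilde M\to S^4=\hh\cup\{\infty\}$ be an orientation preserving developing map. It is injective and the boundary of its image is polar. A closed polar set does not disconnect $S^4$, so the complement of the image coincides with this boundary. It is not empty, because $S^4$ has no almost complex structure, and we may assume that it contains $\infty$.

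By theorem \ref{global}, a conformal transformation turns the structure induced on $\Phi(\widetilde M)$ into the constant $i$ or into $\jj$. The transformed image avoids the singular set, which is $\{\infty\}$ or $\rr\cup\{\infty\}$, respectively. The first structure is K\"ahler for the Euclidean metric. The second is K\"ahler for the metric $|Im(q)|^{-2}|dq|^2$, which is the product of a hyperbolic plane and a round sphere.
\end{proof}

\end{document}
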